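# A Short Proof of the Beta-Beta Achievability Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beta-beta ($\beta\beta$) achievability bound of Yang, Collins, Durisi, Polyanskiy, and Poor lower-bounds the size of the best channel code by a ratio of two Neyman–Pearson $\beta$ functions. This paper proves the bound, for arbitrary channels and with its original constant, from a telescoping formula for a maximum followed by a truncation. The proof also shows that the optimized $\beta\beta$ bound coincides with the dependence-testing bound. As an application, the finite-blocklength wideband-slope expansions for Gaussian and Rayleigh-fading channels are obtained from one short argument that needs no large-deviation theory.

**Index Terms.** Channel coding, achievability bound, hypothesis testing, finite blocklength, wideband slope.

## I. Introduction

### A. Background

For an auxiliary output distribution $Q_Y$, the golden formula reads
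$$I(X;Y)=D(P_{XY}\|P_XQ_Y)-D(P_Y\|Q_Y).\tag{1}$$
Its nonasymptotic counterparts replace each relative entropy by the performance of a binary hypothesis test.

A *test* is a measurable function $T$ with values in $[0,1]$, which gives the probability of accepting the first hypothesis. Writing $\mu[T]\triangleq\int T\,\mathrm d\mu$, we set
$$\beta_\alpha(\mu,\nu)\triangleq\inf\{\nu[T]:\ T\text{ is a test with }\mu[T]\ge\alpha\}.\tag{2}$$

Let $P_{Y|X}:\mathcal A\to\mathcal B$ be a channel. An $(M,\epsilon)$ code has $M$ codewords in $\mathcal A$ and a deterministic decoder with average error probability at most $\epsilon$. Let $M^*\ge1$ be the supremum of the sizes of such codes. Polyanskiy and Verdú [3, Th. 15] bounded the size of every code from above by a ratio of $\beta$ functions. The main theorem of Yang *et al.* [1, Th. 1], first presented in [2], is the corresponding lower bound $M^*\ge2B$, where
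$$B\triangleq\sup_{0<\tau<\epsilon}\ \sup_{Q_Y}\ \frac{\beta_\tau(P_Y,Q_Y)}{\beta_{1-\epsilon+\tau}(P_{XY},P_XQ_Y)}.\tag{3}$$
Here, $P_X$ is any input distribution, and $P_{XY}$ and $P_Y$ are induced by it.

### B. A Direct Route to the $\beta\beta$ Bound

The only earlier proof known to us is that of [1], [2]; see [5] for an extension. It fixes $\tau$ and $Q_Y$, rounds twice the ratio in (3) up to a code size, and builds a randomized decoder from the Neyman–Pearson test. It then splits the error event of a random codebook in two. One part is treated as a second test, randomized by the codebook and the message, and is bounded by inverting $\alpha\mapsto\beta_\alpha$.

That proof is already brief, but most of its steps can be removed. We start from the fact that no code has $M^*+1$ codewords, which gives a linear inequality valid for every test. This inequality turns each feasible test for the denominator of (3) into an explicit feasible test for the numerator. We keep the averaging over independent codewords and the idea of a second test on the output. The Neyman–Pearson lemma, the randomized decoder, the error events, the rounding, and the inversion are not needed.

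Section II contains the entire proof and uses only the definitions above.

### C. Applications

The later sections give two further results.

- The supremum over $Q_Y$ in (3) is attained at $P_Y$, once $\tau$ is optimized. Hence the optimized $\beta\beta$ bound is the dependence-testing (DT) bound of [4] (Section III).
- The two wideband-slope theorems [1, Ths. 2 and 3], whose proofs fill the appendices of [1], have a short common proof (Section IV).

### D. Notation

Logarithms are natural, $u^+\triangleq\max\{u,0\}$, and $P_x\triangleq P_{Y|X=x}$. The standard Gaussian density and tail function are $\varphi$ and $Q(\cdot)$. Empty sums, empty maxima, and $0/0$ are read as $0$.

## II. The $\beta\beta$ Achievability Bound

**Theorem 1 ([1, Th. 1]).** For every channel, every $0<\epsilon<1$, and every input distribution $P_X$, there exists an $(M,\epsilon)$ code with $M/2\ge B$. If $B=\infty$, this means that arbitrarily large codes exist.

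*Proof:* We may assume that $M\triangleq M^*$ is finite. For numbers $p_j\ge0$ and $s_j\in[0,1]$, $j=0,\dots,M$, the running maximum telescopes:
$$\max_jp_j=\sum_j\Big(p_j-\max_{i<j}p_i\Big)^+\ \ge\ \sum_js_j\Big(p_j-\sum_{i<j}p_i\Big).\tag{4}$$
Take any inputs $x_0,\dots,x_M$ and any test $S(x,y)$. Let $p_j$ be the density of $P_{x_j}$ with respect to $\mu=\sum_iP_{x_i}$, and let $s_j=S(x_j,\cdot)$. Then
$$(M+1)(1-\epsilon)>\int\max_jp_j\,\mathrm d\mu\ \ge\ \sum_jP_{x_j}[S(x_j,\cdot)]-\sum_{i<j}P_{x_i}[S(x_j,\cdot)].\tag{5}$$
Here, the first inequality holds because maximum-likelihood decoding succeeds with probability $\frac1{M+1}\int\max_jp_j\,\mathrm d\mu$ and no $(M+1,\epsilon)$ code exists. The second follows from (4). Averaging the two ends of (5) over independent $x_j\sim P_X$ and dividing by $M+1$, we obtain
$$P_{XY}[S]-\frac M2\,P_XP_Y[S]\le1-\epsilon\qquad\text{for every test }S.\tag{6}$$

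Now let $T$ be a test with $P_{XY}[T]\ge1-\epsilon+\tau$, and set $q(y)\triangleq\frac M2\int T(x,y)P_X(\mathrm dx)$. Applying (6) to $S=T\cdot\mathbb 1\{q\le1\}$ gives
$$\tau\le P_{XY}[T]-(1-\epsilon)\le P_Y\big[q\,\mathbb 1\{q\le1\}\big]+P_Y[q>1]=P_Y[\min\{1,q\}].\tag{7}$$
Thus $\min\{1,q\}$ is feasible in the definition of $\beta_\tau(P_Y,Q_Y)$, and for every $Q_Y$,
$$\beta_\tau(P_Y,Q_Y)\le Q_Y[q]=\frac M2\,P_XQ_Y[T].\tag{8}$$
Taking the infimum over $T$ yields $B\le M/2$. ∎

*Remark 1:* The alphabets are arbitrary, and no absolute continuity is assumed. The densities serve only to compare the two ends of (5), which are measurable in $(x_0,\dots,x_M)$. A cost constraint is handled by taking $\mathcal A$ to be the set of permitted codewords.

## III. Relation to Existing Achievability Bounds

*1) The DT bound [4, Th. 17]:* In its hypothesis-testing form, this bound guarantees a code of size $M$ with error probability at most
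$$\epsilon_{\mathrm{DT}}(M)\triangleq\inf_S\Big\{1-P_{XY}[S]+\frac{M-1}2P_XP_Y[S]\Big\}.$$
Inequality (6) says that $\epsilon_{\mathrm{DT}}(M^*+1)\ge\epsilon$, so the statement (6) is due to Polyanskiy, Poor, and Verdú. Steps (4) and (5) are a direct proof of it.

It is shown in [1, Sec. III] that the choice $Q_Y=P_Y$ recovers a form of the DT bound. In the other direction, the arXiv version of [2, Lemma 2] implies $B\le1/\beta_{1-\epsilon}(P_{XY},P_XP_Y)$. The next theorem, which we have not found in the literature, gives the exact relation.

**Theorem 2.** For every channel, every $0<\epsilon<1$, and every $P_X$,
$$B=B_0\triangleq\sup_{0<\tau<\epsilon}\frac{\tau}{\beta_{1-\epsilon+\tau}(P_{XY},P_XP_Y)}.$$
Furthermore, for $M\ge2$, we have $\epsilon_{\mathrm{DT}}(M)<\epsilon$ if and only if $M-1<2B$.

*Proof:* For $\lambda>0$, consider the condition
$$P_{XY}[S]-\lambda P_XP_Y[S]\le1-\epsilon\qquad\text{for every test }S.\tag{9}$$
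If (9) holds, then (7) and (8), with $\lambda$ in place of $M/2$, give $B\le\lambda$. Also $B_0\le B$, because $\beta_\tau(P_Y,P_Y)=\tau$.

Suppose that (9) fails for some $S$. After multiplying $S$ by a constant slightly below $1$, we may assume that $P_{XY}[S]<1$. Then $\tau\triangleq P_{XY}[S]-(1-\epsilon)$ satisfies
$$\epsilon>\tau>\lambda P_XP_Y[S]\ge\lambda\,\beta_{1-\epsilon+\tau}(P_{XY},P_XP_Y),$$
so $B_0>\lambda$. Hence (9), $B\le\lambda$, and $B_0\le\lambda$ are equivalent for every $\lambda>0$. This gives $B=B_0$, and the choice $\lambda=(M-1)/2$ gives the last claim. ∎

For a fixed $P_X$, therefore, the benefit of $Q_Y$ is computational: it makes the bound accessible when $P_Y$ is intractable. This is consistent with the numerical gain in [1, Sec. V-B], where the competing DT bound uses a different input distribution.

*2) Other one-shot arguments:* The success probability $\frac1{M+1}\int\max_jp_j\,\mathrm d\mu$ is classical, and Barman and Fawzi [6] study its increments as codewords are added. Yassaee, Aref, and Gohari [7] and Cheng [8] compare one likelihood with the sum of all the others before averaging, which gives the coefficient $M-1$ for $M$ codewords. Comparing only with earlier codewords, which halves the coefficient, is the ordering device of [4]. The function $\min\{1,q\}$ is a clipped union bound, as in [4, Th. 16]. It takes the place of the randomized output test of [1].

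## IV. Wideband Slope at Finite Blocklength

### A. Background

Consider the channel
$$Y_i=H_ix_i+Z_i,\qquad i=1,\dots,n,$$
with independent $\mathcal{CN}(0,1)$ noise and the constraint $\|x\|^2\le\mathcal E\triangleq nP$ on every codeword. For the additive white Gaussian noise (AWGN) channel, $H_i=1$. For the Rayleigh-fading channel, the $H_i$ are independent $\mathcal{CN}(0,1)$ variables known to the receiver. Let $G_i\triangleq|H_i|^2$ and $\kappa\triangleq\mathbb E[G_1^2]$, so that $\kappa=1$ and $\kappa=2$, respectively.

Let $E_{\mathrm b}^*(k,\epsilon,R)$ be the minimum energy per bit needed to send $k$ bits at rate $R=k/n$ with error probability $\epsilon$. Yang *et al.* [1] showed that Verdú's wideband slope $S_0=2/\kappa$ [9] governs this quantity as well.

### B. AWGN and Rayleigh-Fading Channels

**Theorem 3 ([1, Ths. 2 and 3]).** Fix $0<\epsilon<1$ in the AWGN case and $0<\epsilon<1/2$ in the fading case. As $P\to0$ and $\mathcal E\to\infty$,
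$$\log M^*=\mathcal E-\frac\kappa2nP^2-\sqrt{2\mathcal E}\,Q^{-1}(\epsilon)+o\big(\sqrt{\mathcal E}+nP^2\big).\tag{10}$$
Consequently, as $k\to\infty$ and $R\to0$,
$$E_{\mathrm b}^*(k,\epsilon,R)=\log2+\sqrt{\frac{2\log2}{k}}\,Q^{-1}(\epsilon)+\frac\kappa2R\log^22+o\big(k^{-1/2}+R\big).\tag{11}$$

*Proof:* See the Appendix. ∎

*Remark 2:* The expansion (11) covers both regimes of [1]. When $kR$ stays bounded, the term in $R$ is absorbed by $o(k^{-1/2})$.

*Remark 3:* No range of $\epsilon$ is stated in [1, Th. 3], but its converse relies on [10], where the result is stated for $\epsilon<1/2$. Some restriction is necessary. Send $2^k$ orthogonal codewords $\sqrt{ku}\,(0,\dots,1,\dots,0)$ over the fading channel, and decode to the largest $|Y_i|^2$. The correct coordinate is exponential with mean $1+ku$, and the largest of the others is $k\log2+O(1)$ in probability. The error probability tends to $1-e^{-(\log2)/u}$, so (11) fails for $\epsilon>1-1/e$.

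The proof in [1] takes $Q_Y$ to be the output distribution under zero input. It uses Berry–Esseen estimates, moderate deviations, the Gärtner–Ellis theorem, Gaussian isoperimetry, a partition of the codebook by $\ell_4$ norm, and [10, App. IV]. We instead take the capacity-achieving output distribution, for which one second-moment estimate serves both achievability and converse.

## V. Concluding Remarks

The $\beta\beta$ achievability bound follows from the telescoping inequality (4) and the truncation (7). The first step does not involve $Q_Y$, and the second does not involve a code. Separating them shows that the optimized $\beta\beta$ bound and the DT bound have the same strength, so $Q_Y$ should be chosen to make the evaluation easy while losing little. Theorem 3 illustrates how much this choice can shorten an asymptotic analysis.

## Appendix: Proof of Theorem 3

We use two published facts. Convolutions of log-concave densities are log-concave [13]. A log-concave density on $\mathbb R$ with variance $\sigma^2$ is bounded by $1/\sigma$ [14, Lemma 5.5].

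The channel output is $Y=(Y^n,H^n)$. Under $Q_Y$, let $H^n$ have its true law and, given $H^n$, let the $Y_i$ be independent $\mathcal{CN}(0,1+PG_i)$ variables. Set
$$\jmath_x\triangleq\log\frac{\mathrm dP_x}{\mathrm dQ_Y},\qquad C\triangleq\mathbb E[\log(1+PG_1)]=P-\frac\kappa2P^2+O(P^3).$$
We assume throughout that $P\le1$.

### A. Two Lemmas

**Lemma 4.** Let $\|x\|^2=\mathcal E$ and $a_i\triangleq|x_i|^2$. Under $P_x$,
$$\jmath_x=nC+V_x+r_x,\qquad V_x\triangleq\sqrt{2\mathcal E}\,N+\sum_ia_i(G_i-1),$$
where $N\sim\mathcal N(0,1)$ is independent of $H^n$, $\mathbb E[r_x]=0$, and $\mathbb E[r_x^2]\le\eta^3\sigma_x^2$. Here,
$$\sigma_x^2\triangleq\operatorname{Var}V_x=2\mathcal E+(\kappa-1)\sum_ia_i^2,$$
and $\eta=O\big((P+1/\mathcal E)^{1/3}\big)$ does not depend on $x$.

*Proof:* Let $A\triangleq\sum_ia_iG_i$. Given $H^n$, the variable $2\operatorname{Re}\sum_iH_ix_iZ_i^*$ is $\mathcal N(0,2A)$; write it as $\sqrt{2A}\,N$. Then
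$$\jmath_x=A+\sqrt{2A}\,N+\Delta,\qquad\Delta\triangleq\sum_i\Big(\log(1+PG_i)-\frac{PG_i|Y_i|^2}{1+PG_i}\Big).$$
Since $\mathbb E[|Y_i|^2\mid H^n]=1+a_iG_i$ and $\sum_ia_i=nP$, we have $\mathbb E[\Delta]=nC-\mathcal E$. Hence the decomposition holds with
$$r_x=(\Delta-\mathbb E[\Delta])+\big(\sqrt{2A}-\sqrt{2\mathcal E}\big)N.$$
The last term has mean zero and second moment at most $2\operatorname{Var}(A)/\mathcal E\le2\sigma_x^2/\mathcal E$.

The summands of $\Delta$ are independent. In the AWGN case, the $i$th summand has variance at most $P^2(1+2a_i)$. In the fading case, its absolute value is at most $PG_i(1+2a_iG_i+2|Z_i|^2)$, so its variance is $O(P^2(1+a_i^2))$. Since $nP^2=P\mathcal E$, both cases give $\operatorname{Var}\Delta=O(P\sigma_x^2)$. ∎

The next lemma handles codewords with concentrated energy. The idea of exploiting unimodality and skewness for this purpose comes from [10]. Differentiation in the weights goes back to [11] and [12].

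**Lemma 5.** Let $G_1,\dots,G_n$ be unit-mean exponential variables and $N$ a standard Gaussian variable, all independent. For every $w\in[0,\infty)^n$ and $t>0$,
$$\mathbb P\Big[N+\sum_iw_i(G_i-1)\le-t\Big]\ge Q(t).$$

*Proof:* Let $U_b\triangleq\sum_ib_i(G_i-1)$ and $F(b)\triangleq\mathbb E[Q(t+U_b)]$. We must show that $F(w)\ge F(0)$. Let $b$ minimize $F$ over $\prod_i[0,w_i]$, so that $\partial_iF(b)\le0$ whenever $b_i>0$.

The density $f(v)=\mathbb E[\varphi(v-U_b)]$ of $N+U_b$ is positive, smooth, and log-concave. We have
$$\partial_iF(b)=-\mathbb E[(G_i-1)\varphi(-t-U_b)]=b_i\,\mathbb E[f'(-t-b_iG')],\tag{12}$$
where $G'$ is another independent unit-mean exponential variable. The second equality is the integration by parts
$$\mathbb E[(G_i-1)h(G_i)]=\int_0^\infty h'(g)\,ge^{-g}\,\mathrm dg=\mathbb E[h'(G_i+G')].$$
From $\varphi'(u)=-u\varphi(u)$ and the first equality in (12),
$$f'(-t)=tf(-t)-\sum_ib_i\,\partial_iF(b)>0.$$
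By log-concavity, $f'>0$ on $(-\infty,-t]$. Then (12) gives $\partial_iF(b)>0$ whenever $b_i>0$. Hence $b=0$. ∎

Below, $\gamma\triangleq nC-t\sqrt{2\mathcal E}$ for a fixed $t$.

### B. Proof of (10): Achievability

We use independent uniform QPSK symbols of energy $P$, which are known to achieve the wideband slope [9]. Given $H_i$, each real dimension is a binary-input Gaussian channel with signal-to-noise ratio $s=PG_i$. Its mutual information is
$$s-\mathbb E[\log\cosh(s+\sqrt s\,N)]=\frac s2-\frac{s^2}4+O(s^3+s^6),$$
because $\log\cosh u=u^2/2-u^4/12+O(u^6)$ uniformly on $\mathbb R$. Thus $I(X;Y)=nC+O(nP^3)$. Lemma 4 gives $D(P_{XY}\|P_XQ_Y)=nC$, so (1) yields $D(P_Y\|Q_Y)=O(nP^3)$.

Fix $t>Q^{-1}(\epsilon)$ and $0<\tau<\epsilon-Q(t)$. By data processing, every test with $P_Y[T]\ge\tau$ satisfies $D(P_Y\|Q_Y)\ge-\tau\log Q_Y[T]-\log2$. Therefore,
$$\log\beta_\tau(P_Y,Q_Y)\ge-O(nP^3+1).$$

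Since every $a_i$ equals $P$, the sum $\sum_ia_i(G_i-1)$ has variance at most $P\mathcal E$. By Lemma 4, $(\jmath_X-nC)/\sqrt{2\mathcal E}$ converges in distribution to $\mathcal N(0,1)$. The test $\mathbb 1\{\jmath_X>\gamma\}$ therefore has $P_{XY}$-probability tending to $1-Q(t)>1-\epsilon+\tau$, while its $P_XQ_Y$-probability is at most $e^{-\gamma}$. Theorem 1 gives
$$\log M^*\ge\gamma-O(nP^3+1).$$
Letting $t\downarrow Q^{-1}(\epsilon)$ proves the lower bound in (10).

### C. Proof of (10): Converse

By appending one symbol, we may assume that every codeword has energy exactly $\mathcal E$. This changes $nP^2=\mathcal E^2/n$ only by a factor $1+o(1)$. Fix $t<Q^{-1}(\epsilon)$, with $t>0$ in the fading case. For every codeword $x$,
$$P_x[\jmath_x\le\gamma]\ \ge\ \mathbb P\big[V_x\le-t\sqrt{2\mathcal E}-\eta\sigma_x\big]-\eta\ \ge\ \mathbb P\big[V_x\le-t\sqrt{2\mathcal E}\big]-2\eta\ \ge\ Q(t)-2\eta.$$
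Here, the first step follows from Lemma 4 and Chebyshev's inequality. The second holds because the density of $V_x$ is log-concave, hence at most $1/\sigma_x$. The third is an equality in the AWGN case and follows from Lemma 5 in the fading case.

We finish with the standard information-spectrum argument [15]. The decoding region $\mathcal D$ of a codeword $x$ satisfies
$$P_x[\mathcal D]\le P_x[\jmath_x>\gamma]+e^\gamma Q_Y[\mathcal D].$$
Averaging over the $M$ disjoint regions gives $e^\gamma/M\ge Q(t)-\epsilon-2\eta$. Since $Q(t)>\epsilon$ and $\eta\to0$, we obtain $\log M\le\gamma+O(1)$. Letting $t\uparrow Q^{-1}(\epsilon)$ completes the proof of (10).

### D. Proof of (11)

Let $\rho\triangleq k^{-1/2}+R$, and let $u_0$ be the right-hand side of (11) without its remainder. For a fixed real $\delta$, take $\mathcal E=k(u_0+\delta\rho)$, so that $P=R(u_0+\delta\rho)$. Substitution in (10) gives
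$$k^{-1}\log M^*=\log2+\delta\rho+o(\rho).$$
Eventually, $M^*>2^k$ if $\delta>0$ and $M^*<2^k$ if $\delta<0$. Since $M^*$ is nondecreasing in $\mathcal E$, we conclude that $E_{\mathrm b}^*=u_0+o(\rho)$. ∎
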